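\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\se}{\mathsf{e}}

\title{Tensor radiation and its backreaction\\ on the non-extremal fuzzball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The smooth non-extremal D1-D5-P geometries of Jejjala et al.\ have an ergoregion instability, which Chowdhury and Mathur identified with Hawking emission from the dual CFT state. The growth rates compared so far belong to minimally coupled scalars on a fixed background. They are at most of order $\epsilon^8/R$, where $\epsilon=(Q_1Q_5)^{1/4}/R\ll1$. We show that this is not the leading decay. The tensor multiplets contain unstable modes with rates of order $\epsilon^{4l}/R$ for every $l\ge1$, and we find these rates in closed form. We then include the backreaction of the lowest circularly polarized mode of each $l$, at finite amplitude. The cap moves through a family of smooth geometries, and the fraction $\xi$ of component strings that have radiated obeys $\dot\xi=\Gamma_l\,\xi(1-\xi)^l$. The charges approach those of a black hole with zero entropy. The CFT, with its emission vertex fixed by black string absorption, reproduces both the linear rates and this nonlinear law. For $l=1$ the fuzzball emits a Dicke superradiant pulse.
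\end{abstract}

\section{Introduction}

If black hole microstates are fuzzballs, they should radiate as ordinary bodies do. The radiation should be determined by the state of the body, and this state should change in a definite way as the radiation leaves.

The first of these expectations has been tested in one family of examples. Jejjala, Madden, Ross and Titchener (JMaRT) constructed smooth non-extremal geometries \cite{jmart}, and these were shown in \cite{cdhm} to be unstable. Chowdhury and Mathur \cite{cm} found that the instability is the Hawking emission of the dual CFT state, made classical by Bose enhancement. The agreement was extended to the full scalar spectrum and to orbifolds of the geometries in \cite{cm2,acm,ctv}, and to the damped modes of supersymmetric geometries in \cite{cgv}. Worldsheet methods have since given correlators and emission amplitudes in the $AdS$ limit for a larger class of operators \cite{bikt}.

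This work leaves two questions. The growth rates obtained on the gravity side are those of minimally coupled scalars. Are these the modes through which the geometry actually decays? Further, the perturbation has always been a test field, so the comparison stops while the emitted energy is still a negligible part of the total. What does the geometry turn into, and does the CFT continue to describe it?

We will find that there are parametrically faster modes. For the fastest mode that we find, and for an infinite sequence of others, we will follow the decay at finite amplitude on both sides of the duality. Let $N=n_1n_5$, and let $n_L,n_R\ge1$ be the heights of the left and right Fermi seas in the CFT state. The steps are as follows.

\medskip

(a) We perturb the geometry by a tensor multiplet, in which a scalar is coupled to a two-form. For each angular momentum $l\ge1$ we find a finite set of growing modes, eq.~(\ref{rate}). The intensity of the one which is lowest in the cap grows at the rate
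\be
\Gamma_l=\frac{4\pi}{R\,(l!)^2}\,\big(l^2n_Ln_R\big)^{l+1}\Big(\frac{Q_1Q_5}{R^4}\Big)^l .
\label{Gl}
\ee
The rate $\Gamma_1$ exceeds every minimal scalar rate by a factor of order $R^4/Q_1Q_5$ or more.

(b) We take this mode to be circularly polarized in the space of tensor multiplets. It then preserves three symmetries. These, together with a bound on the energy, confine the backreacted cap to a known one-parameter family of exact solutions.

(c) We compute the radiation from each member of the family. Conservation of angular momentum gives, for the parameter $0<\xi<1$ of the family,
\be
\frac{d\xi}{dt}=\Gamma_l\,\xi\,(1-\xi)^l .
\label{main}
\ee

(d) In the CFT we fix the emission vertex from the absorption probability of the D1-D5 black string. With no constant left to adjust, we obtain all the rates in (a) and the law (\ref{main}). The factor $\xi$ is the Bose enhancement of \cite{cm}. The factor $(1-\xi)^l$ counts the component strings that are still able to radiate.

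\medskip

Several tools come from earlier work. The tensor modes of $AdS_3\times S^3$ are those of \cite{spectrum,mss}. Bombini and Giusto \cite{bg} reduced the tensor equations to scalar wave equations on a supersymmetric background with $Q_1=Q_5$; we derive a version for unequal charges and use it outside the cap. Slow motion through two-charge geometries was proposed in \cite{mmp} for a different instability, that of supersymmetric microstates. A complex field was used to keep the metric axisymmetric in the study of Kerr superradiance in \cite{ep}.

Our gravity results are the leading terms at large $R$. They are derived by matched asymptotic expansions, as in \cite{cdhm,cm}, together with an adiabatic expansion in time. The nonlinear result applies to the symmetric initial data of (b); we do not solve for the evolution of generic data.

\section{The geometries and their scalar instability: Review}

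\subsection{The six-dimensional theory}

Consider type IIB string theory on $T^4\times S^1$, with $y\sim y+2\pi R$ along the circle. The reduction on $T^4$ can be consistently truncated to six-dimensional $(1,0)$ supergravity with three tensor multiplets \cite{romans}. The bosonic fields are the metric, four three-forms $G^I$, and scalars $v^I$ with $v^Iv_I=1$. Indices are lowered with $\eta={\rm diag}(1,-1,-1,-1)$. With $\cG=v_IG^I$, the field equations are
\begin{gather}
dG^I=0,\qquad G^I+*G^I=2v^I\cG,\qquad d\big(v^I{*dv^J}-v^J{*dv^I}\big)=G^I\wedge G^J,\label{eom}\\
R_{\mu\nu}=-\partial_\mu v^I\partial_\nu v_I+\tfrac14(2v_Iv_J-\eta_{IJ})\,G^I_{\mu\rho\sigma}G^J_\nu{}^{\rho\sigma}.
\end{gather}
Our convention is $\alpha\wedge*\alpha=|\alpha|^2{\rm vol}$, with orientation $(t,y,x_1,\dots,x_4)$. We write
\be
v^I=(v^0,v^1,{\rm Re}\,w,{\rm Im}\,w),\qquad G^I=(G^0,G^1,{\rm Re}\,H,{\rm Im}\,H).
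\ee
The components $I=0,1$ contain the dilaton and the RR field of the D1 and D5 branes. The complex scalar $w$ can be taken from the NS-NS two-form on $T^4$, with $H$ coming from the RR five-form. The equations have a $U(1)$ symmetry that rotates the phase of $(w,H)$.

We will need the following known solutions \cite{lm,kst}. Let $Z^I=(Z^0,Z^1,{\rm Re}\,W,{\rm Im}\,W)$ be harmonic functions on $\mathbb R^4$, with $\cP=Z^IZ_I>0$. Let $A,\tilde A$ be one-forms on $\mathbb R^4$ with $d\tilde A=*_4dA$. Then the field equations are solved by
\be
\begin{aligned}
ds^2&=\cP^{-1/2}\big[-(dt+A)^2+(dy+\tilde A)^2\big]+\cP^{1/2}dx_idx_i,\qquad v^I=\cP^{-1/2}Z^I,\\
G^I&=d\Big[\frac{Z^I}{\cP}(dt+A)\wedge(dy+\tilde A)\Big]+*_4dZ^I .
\end{aligned}
\label{bps}
\ee

\subsection{The large $R$ limit}

The JMaRT solutions have $w=H=0$. They are labeled by $Q_1,Q_5,R$ and two integers
\be
m=n_L+n_R+1,\qquad n=n_L-n_R ,
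\ee
and are non-supersymmetric when $n_L,n_R\ge1$. Define
\be
\epsilon=\frac{(Q_1Q_5)^{1/4}}{R},\qquad a_0=\frac{\sqrt{Q_1Q_5}}{R}=\epsilon^2R,\qquad N=n_1n_5=\frac{\pi^2Q_1Q_5}{2G_6}.
\label{N}
\ee
We take $\epsilon\to0$ at fixed $n_L,n_R$ and $Q_1/Q_5$. There is then a cap at $r\sim a_0$, a neck at $r\sim\epsilon R$, and a wave zone at $r\gtrsim R$.

In the inner region $r\ll\epsilon R$ the geometry is $AdS_3\times S^3$ \cite{jmart}:
\be
\frac{ds^2}{\sqrt{Q_1Q_5}}=-(1+\rho^2)d\tau^2+\frac{d\rho^2}{1+\rho^2}+\rho^2d\sigma^2+d\theta^2+\sin^2\theta\,d\tilde\phi^2+\cos^2\theta\,d\tilde\psi^2 .
\label{ads}
\ee
Here $\tau=t/R$, $\sigma=y/R$, $\rho\simeq r/a_0$ for $r\gg a_0$, and\footnote{Our $(\theta,\phi,\psi)$ are $(\frac\pi2-\theta,-\psi,-\phi)$ in the notation of \cite{cm}. The CFT spins $(j,\bar j)$ give $J_\phi=j+\bar j$ and $J_\psi=\bar j-j$.}
\be
\tilde\phi=\phi-m\tau+n\sigma,\qquad \tilde\psi=\psi+n\tau-m\sigma .
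\label{tilde}
\ee
The angular momenta are $J_\phi=mN$ and $J_\psi=-nN$.

In the outer region $r\gg a_0$ the geometry is the static extremal string, up to corrections of order $a_0/r$ in an orthonormal frame. This string is given by (\ref{bps}) with
\be
Z^0+Z^1=1+\frac{Q_1}{r^2},\qquad Z^0-Z^1=1+\frac{Q_5}{r^2},\qquad W=A=\tilde A=0 .
\label{static}
\ee
We call the overlap of the two regions the throat.

\subsection{Minimally coupled scalars}

For a mode proportional to $U\equiv e^{-i\omega t+ipy}$ we write
\be
\omega_I={\rm Im}\,\omega,\qquad \nu_{L,R}=\frac R2({\rm Re}\,\omega\pm p),\qquad \kappa^2=\omega^2-p^2\simeq\frac{4\nu_L\nu_R}{R^2}.
\ee
A positive frequency wave reaches infinity if $\nu_L,\nu_R>0$. The unstable modes of a minimal scalar with orbital angular momentum $\ell$ have \cite{cdhm,cm}
\begin{gather}
\nu_L=(2n_L+1)j-\tfrac\ell2-1-\delta_L,\qquad \nu_R=(2n_R+1)\bar j-\tfrac\ell2-1-\delta_R,\label{scspec}\\
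2\omega_I=\frac{4\pi}{R\,(\ell!)^2}\big(\epsilon^4\nu_L\nu_R\big)^{\ell+1}\binom{\ell+1+\delta_L}{\delta_L}\binom{\ell+1+\delta_R}{\delta_R},\label{scrate}
\end{gather}
where $|j|,|\bar j|\le\ell/2$ and $\delta_{L},\delta_R$ are non-negative integers. Positivity of $\nu_{L,R}$ requires $\ell\ge1$, so the rate is at most of order $\epsilon^8/R$.\footnote{Unstable scalar modes with $\ell=0$, $p\ne0$ were reported in \cite{bianchi}. They do not appear in the large $R$ spectrum (\ref{scspec}), to which our comparisons refer.}

\section{A faster instability}\label{linear}

\subsection{The perturbation and its conserved charge}

By the $U(1)$ symmetry, $(w,H)$ do not mix with other fields at linear order. From (\ref{eom}) they obey
\be
dH=0,\qquad H+*H=2w\,\cG,\qquad d\big(v^a{*dw}-w\,{*dv^a}\big)=G^a\wedge H\quad(a=0,1).
\label{lin}
\ee
With $H=dB$, the last equation in (\ref{eom}) also says that the five-form
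\be
\mathcal J=\frac1{8\pi G_6}\,{\rm Im}\Big(\bar w\,{*dw}-\tfrac12\bar B\wedge H\Big)
\label{current}
\ee
is closed. This is the $U(1)$ current, normalized so that one quantum has unit charge. We will obtain $\omega_I$ by comparing the charge in the cap with the flux at infinity. Since $\mathcal J$ is exactly conserved, this needs only the leading order mode function.

We look for perturbations with $J_\phi=l\ge1$ and $J_\psi=0$.

\subsection{The outer region}

In appendix \ref{appout} we solve (\ref{lin}) exactly on the background (\ref{static}). For $\kappa\ne0$ the general solution is built from a one-form $\Pi$ on $\mathbb R^4$, whose Cartesian components obey the minimal scalar equation
\be
(\nabla^2+\kappa^2\cP)\,\Pi_i=0 .
\label{hertz}
\ee
With $\se=dt\wedge dy$ and $W=\partial_i\Pi_i$, the fields are
\be
\begin{aligned}
w&=U\,\cP^{-1/2}W,\\
H&=U\big[\se\wedge d(W/\cP)+*_4dW\big]+\kappa^2U\big[\se\wedge\Pi+\cP\,{*_4\Pi}\big]-*_2dU\wedge d\Pi+dU\wedge*_4d\Pi .
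\end{aligned}
\label{fields}
\ee
The components $\Pi_i$ carry spin $(\frac12,\frac12)$. For our values of $J_\phi,J_\psi$ their orbital angular momentum can therefore be $\ell=l-1,l+1,\dots$. Let $z=x_1+ix_2=r\sin\theta\,e^{i\phi}$. The wave with $\ell=l-1$ is
\be
\Pi=-\frac{\sqrt{Q_1Q_5}\,\beta}{2l}\,z^{l-1}f(r)\,dz,\qquad f''+\frac{2l+1}{r}f'+\kappa^2\cP f=0,
\label{wave}
\ee
where $\beta$ is a constant. For $r\gg\epsilon R$ the outgoing solution is
\be
f=\frac{i\pi}{(l-1)!}\Big(\frac\kappa2\Big)^lr^{-l}H^{(1)}_l(\kappa r).
\label{hankel}
\ee

Throughout $a_0\ll r\ll R$ we have $\kappa^2r^2\cP\ll1$, so this solution continues across the neck as $f\simeq r^{-2l}$. In this range only the first bracket in $H$ survives, and $W\simeq\sqrt{Q_1Q_5}\,\beta z^l/r^{2l+2}$. In the throat this gives
\be
w\simeq\beta\,r^{-l}\sin^l\theta\,e^{il\phi}\,U .
\label{tail}
\ee

In flat space the current of a wave with momentum $K^\mu$ is $\kappa^2|\Pi|^2K^\mu/8\pi G_6$ (appendix \ref{appout}). At large $r$, eq.~(\ref{hankel}) gives
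\be
r^3|\Pi|^2\to\frac{\pi Q_1Q_5|\beta|^2}{\kappa\,(l!)^2}\Big(\frac\kappa2\Big)^{2l}\sin^{2l-2}\theta .
\ee
We integrate over $S^1\times S^3$, using $\int_{S^3}\sin^{2l-2}\theta=2\pi^2/l$ and (\ref{N}). The number of quanta emitted per unit time is
\be
\cF=\frac{4\pi NR}{l\,(l!)^2}\Big(\frac\kappa2\Big)^{2l+2}|\beta|^2 .
\label{flux}
\ee

\subsection{The inner region}

On the background (\ref{ads}), eq.~(\ref{lin}) is solved by \cite{spectrum,mss}
\be
w=\Phi Y,\qquad B=-\frac{\sqrt{Q_1Q_5}}{l}\big(Y{*_3d\Phi}-\Phi\,{*_3dY}\big),\qquad \Box\Phi=l(l-2)\Phi .
\label{inner}
\ee
Here $Y=\sin^l\theta\,e^{il\tilde\phi}$, and $*_3$ and $\Box$ refer to $AdS_3$ or $S^3$ of unit radius. This is verified in appendix \ref{appin}.

At large $\rho$ the two behaviors of $\Phi$ are $\rho^{-l}$ and $\rho^{l-2}$; for $l=1$ the second is replaced by $\rho^{-1}\ln\rho$. The outer solution (\ref{tail}) contains only the first. So at leading order $\Phi$ is a normal mode of a field of dimension $\Delta=l$:
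\be
\Phi\to b\,\rho^{-l}e^{-i\Omega\tau+is\sigma},\qquad (\Omega,s)=\pm(l+\delta_L+\delta_R,\ \delta_L-\delta_R),
\label{modes}
\ee
with integers $\delta_L,\delta_R\ge0$. The charge held by this mode is computed in appendix \ref{appin}:
\be
q=\pm\frac{N|b|^2}{l\,\cC},\qquad \cC=\binom{l-1+\delta_L}{\delta_L}\binom{l-1+\delta_R}{\delta_R},
\label{charge}
\ee
where the sign is that of $\Omega$. The integral is dominated by the cap.

\subsection{Accuracy of the matching}\label{accuracy}

We kept one partial wave in each region, and the rotation of the background mixes this wave with others. Could one of the others radiate as strongly?

A field of dimension $\Delta$ is smaller at the neck than in the cap by a factor $\epsilon^\Delta$. The modes of $(w,H)$ in the representation $(j,\bar j)$ have left weight $j$ or $j+2$, and right weight $\bar j$ or $\bar j+2$ \cite{spectrum}. Our values of $J_\phi,J_\psi$ require $j,\bar j\ge l/2$. Thus (\ref{inner}) is the only mode with $\Delta=l$, and all others have larger $\Delta$. The terms dropped from the background are also of relative order $\epsilon$ or less at the neck. Hence the field at the neck is given by (\ref{wave}), with a relative error that vanishes as $\epsilon\to0$.

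Between the neck and the wave zone, our wave has $w\sim rH\sim r^{-l-2}$. Any other outgoing wave has $\ell\ge l+1$. By (\ref{fields}), the quantity $r\kappa^2\Pi$ for such a wave is bounded at the neck by the size of its $w$ and $rH$. This quantity then falls as $r^{-\ell-1}$, which is at least as fast as $r^{-l-2}$. So a correction that is small at the neck is still small in the wave zone.

This argument does not use linearity in the cap. Eq.~(\ref{flux}) holds for any cap that approaches the throat with corrections of order $a_0/r$, if its charged fields have these quantum numbers and the tail (\ref{tail}).

\subsection{The complex frequencies}

Comparing (\ref{tail}) with (\ref{modes}), and using (\ref{tilde}), we find
\be
\beta=b\,a_0^l,\qquad R\,{\rm Re}\,\omega=\Omega+lm,\qquad Rp=s+ln .
\ee
Take the lower sign in (\ref{modes}). Then
\be
\nu_L=ln_L-\delta_L,\qquad \nu_R=ln_R-\delta_R .
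\label{spec}
\ee
When both are positive, the wave carries positive charge to infinity while the cap holds negative charge. This is the pair creation picture of \cite{pair}. Charge conservation gives $2\omega_Iq=-\cF$, so from (\ref{flux}) and (\ref{charge})
\be
\boxed{\;2\omega_I=\frac{4\pi}{R\,(l!)^2}\,\epsilon^{4l}\,(\nu_L\nu_R)^{l+1}\binom{l-1+\delta_L}{\delta_L}\binom{l-1+\delta_R}{\delta_R}\;}
\label{rate}
\ee
for $0\le\delta_L<ln_L$ and $0\le\delta_R<ln_R$. Setting $\delta_L=\delta_R=0$ gives the rate $\Gamma_l$ of (\ref{Gl}).

The fastest of these modes has $l=1$ and $\delta_L=\delta_R=0$:
\be
\Gamma_1=\frac{4\pi\,n_L^2n_R^2\,Q_1Q_5}{R^5}.
\ee
It is present whenever supersymmetry is broken. For $n_L=n_R=1$, the scalar mode worked out in \cite{cm} has ${\rm Re}\,\omega=2/R$ and $2\omega_I=\pi\epsilon^{12}/R$. The tensor mode has the same real frequency and grows faster by the factor $4\epsilon^{-8}$.

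The orbifolded geometries of \cite{jmart,ctv} are quotients, by $y\to y+2\pi R$, of the above geometries with radius $KR$ for an integer $K$. Our result applies to them with $R\to KR$, keeping the modes with $pR\in\mathbb Z$.

\subsection{A check}

The upper sign in (\ref{modes}) gives damped modes, with $2|\omega_I|$ given by the same expression (\ref{rate}). Consider them in the supersymmetric geometry $m=1$, $n=0$, where $\nu_{L,R}=l+\delta_{L,R}$. For this geometry with $Q_1=Q_5$, the reduction to minimal scalars holds exactly, including in the cap \cite{bg}. Our damping rate must therefore equal that of a scalar with $\ell=l-1$, which has the form (\ref{scrate}) \cite{acm,cgv}. It does, because
\be
(l+\delta)\binom{l-1+\delta}{\delta}=l\binom{l+\delta}{\delta}.
\ee

\section{The backreaction of the radiation}\label{back}

We now let the mode with $\delta_L=\delta_R=0$ grow to finite amplitude. Define
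\be
\hat\phi=\phi-(m-1)\tau+n\sigma,\qquad \hat\psi=\psi+n\tau-(m-1)\sigma .
\label{hat}
\ee
In these coordinates the mode depends on $t,y$ and the azimuthal angles only through $e^{il\hat\phi}$, apart from its slow evolution. It is invariant under
\begin{itemize}
\item[(i)] shifts of $\hat\psi$;
\item[(ii)] shifts of $y$ at fixed $\hat\phi,\hat\psi$;
\item[(iii)] shifts of $\hat\phi$, combined with a compensating phase rotation of $(w,H)$.
\end{itemize}
These are exact symmetries of the field equations and of the JMaRT solution. The nonlinear evolution therefore preserves them.

\subsection{A family of caps}

Write the flat metric on $\mathbb R^4$ as
\be
dx_idx_i=\Sigma\Big(\frac{dr^2}{r^2+a^2}+d\theta^2\Big)+(r^2+a^2)\sin^2\theta\,d\hat\phi^2+r^2\cos^2\theta\,d\hat\psi^2,\qquad \Sigma=r^2+a^2\cos^2\theta,
\ee
and take in (\ref{bps})
\be
\begin{gathered}
Z^0+Z^1=\frac{Q_1}\Sigma,\qquad Z^0-Z^1=\frac{Q_5}\Sigma,\qquad
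W=\frac{\sqrt{Q_1Q_5\,\xi}}{\Sigma}\,e^{i\alpha}\Big(\frac{a\sin\theta\,e^{i\hat\phi}}{\sqrt{r^2+a^2}}\Big)^l,\\
A=\frac{Ra^2}\Sigma\sin^2\theta\,d\hat\phi,\qquad \tilde A=-\frac{Ra^2}\Sigma\cos^2\theta\,d\hat\psi .
\end{gathered}
\label{family}
\ee
This is one of the two-charge solutions of \cite{kst}. Its profile curve goes once around a circle of radius $a$ in $\mathbb R^4$, and $l$ times around a circle in the internal plane associated with $W$. The solution is smooth at the ring $\Sigma=0$ if $\Sigma^2\cP\to R^2a^2$ there. This fixes
\be
a^2=(1-\xi)\,a_0^2,\qquad 0\le\xi<1 .
\label{radius}
\ee
At $\xi=0$ we recover (\ref{ads}). At first order in $\sqrt\xi$ we recover our mode, with $|b|^2=\xi$.

In hatted coordinates (\ref{family}) is a Ramond ground state with $j=\bar j=\frac N2a^2/a_0^2$. The transformation (\ref{hat}) is a spectral flow by $2n_L$ and $2n_R$ units. Let $h,\bar h$ be the left and right energies above the D1-D5 mass, in units of $1/R$. After the flow
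\be
j=\Big(n_L+\frac{1-\xi}2\Big)N,\qquad h=n_L(n_L+1-\xi)N,
\label{charges}
\ee
and $\bar j,\bar h$ follow from $n_L\to n_R$. In particular $J_\phi=(m-\xi)N$ and $J_\psi=-nN$.

We should check that $\phi,\psi$ remain the non-rotating angles at infinity when $\xi\ne0$. To first order, rotation is added to the outer solution (\ref{static}) by taking
\be
A=\frac{Ra_0^2}{Nr^2}\big(J_\phi\sin^2\theta\,d\phi+J_\psi\cos^2\theta\,d\psi\big),\qquad
\tilde A=-\frac{Ra_0^2}{Nr^2}\big(J_\psi\sin^2\theta\,d\phi+J_\phi\cos^2\theta\,d\psi\big).
\ee
In the throat the angles then appear in the combinations
\be
d\phi-\frac{J_\phi\,d\tau+J_\psi\,d\sigma}N,\qquad d\psi-\frac{J_\psi\,d\tau+J_\phi\,d\sigma}N .
\ee
The inner solution at $r\gg a$ contains $d\hat\phi-(1-\xi)d\tau$ and $d\hat\psi-(1-\xi)d\sigma$. By (\ref{hat}) the two agree for every $\xi$. Thus the radiation keeps the quantum numbers
\be
\nu_L=ln_L,\qquad \nu_R=ln_R,\qquad j=\bar j=l/2
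\label{quantum}
\ee
at leading order, however large the amplitude.

\subsection{Why the cap stays in this family}

Consider the following combination of conserved charges:
\be
\cE=\big(h-2n_Lj+n_L^2N\big)+\big(\bar h-2n_R\bar j+n_R^2N\big).
\ee
This is the energy above the Ramond ground states in the hatted frame, so the BPS bound of the inner region gives $\cE\ge0$. The JMaRT state has $\cE=0$. A quantum with the charges (\ref{quantum}) carries away none of this energy, since $\nu_L=2n_Lj$ and $\nu_R=2n_R\bar j$. The emission therefore keeps the cap at the minimum of $\cE$.

The classical solutions at this minimum are the two-charge geometries. In our theory these are labeled by a closed curve in $\mathbb R^4\times\mathbb R^2$, up to shifts of its parameter \cite{lm,kst}. Consider a curve close to that of (\ref{family}), so that its first harmonic in the $x_1x_2$ plane is nonzero. A rotation of this plane can be undone only by an equal shift of the parameter. Symmetry (iii) then removes all other harmonics in this plane, and all internal harmonics except the $l$th. Symmetry (i) removes all motion in the $x_3x_4$ plane. The only moduli left are $\xi$ and the phase $\alpha$.

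Can oscillations away from these moduli build up? Without radiation they cannot, because they raise $\cE$. Fields that are neutral under the $U(1)$ carry no momentum or angular momentum, by (i)--(iii), so their emission can only lower $\cE$. The charged fields have $J_\phi=\pm l$ and $J_\psi=0$, so by section \ref{accuracy} they leak out at a rate of order $\epsilon^{4l}/R$ at most. In a time of order $1/\Gamma_l$ an oscillation is therefore amplified by at most a factor that stays bounded as $\epsilon\to0$. The oscillations excited by the neck and by the slow drift of $\xi$ vanish in this limit, so they remain negligible.

We can thus use the adiabatic approximation, in which the cap is given by (\ref{family}) with slowly varying $\xi$ and $\alpha$. The neck does exert conservative forces on the cap, and these may be larger than the radiation reaction. They shift $\dot\alpha$ by an amount small compared to $1/R$. They cannot make $\xi$ drift, because $\xi$ is tied to the exactly conserved charge $J_\phi$.

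\subsection{The evolution equation}

At $r\gg a$ the scalar $w=W/\sqrt\cP$ of (\ref{family}) has the form (\ref{tail}), with
\be
|\beta|^2=\xi\,a^{2l}=a_0^{2l}\,\xi(1-\xi)^l .
\ee
Inserting this and (\ref{quantum}) in (\ref{flux}) gives
\be
\cF=\frac Nl\,\Gamma_l\,\xi(1-\xi)^l .
\ee
Each quantum removes $l$ units of $J_\phi=(m-\xi)N$. Hence
\be
\boxed{\;\frac{d\xi}{dt}=\Gamma_l\,\xi\,(1-\xi)^l\;}
\label{evol}
\ee
at leading order in $\epsilon$, for $\xi$ up to any fixed value below $1$.

There are two checks. By (\ref{charges}) and (\ref{quantum}), the same function $\xi(t)$ satisfies the balance laws for all four charges $h,\bar h,j,\bar j$. Also, at small $\xi$ we recover the linear growth rate. This was not built in: section \ref{linear} used the norm (\ref{charge}) of the mode, while here we used the smoothness condition (\ref{radius}).

The solution of (\ref{evol}) is
\be
\ln\frac\xi{1-\xi}+\sum_{i=1}^{l-1}\frac1{i\,(1-\xi)^i}=\Gamma_l\,(t-t_0).
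\ee
For $l=1$ the ring radius and the radiated power are
\be
a^2(t)=\frac{a_0^2}{1+e^{\Gamma_1(t-t_0)}},\qquad
-\frac{dE}{dt}=\frac{(n_L+n_R)N}{R}\,\frac{\Gamma_1}{4\cosh^2\frac12\Gamma_1(t-t_0)} .
\label{pulse}
\ee

\subsection{Where the decay leads}

For every $l$, eq.~(\ref{evol}) drives $\xi$ towards $1$. The radiated energy tends to $(n_L+n_R)N/R$. For $n_L=n_R=1$ this is half of the initial energy above extremality.

A near-extremal black hole has entropy $2\pi\sqrt{Nh-j^2}+2\pi\sqrt{N\bar h-\bar j^2}$. Along our solution
\be
Nh-j^2=N\bar h-\bar j^2=-\tfrac14N^2(1-\xi)^2 .
\ee
The initial state rotates too fast to be a black hole. The radiation removes this excess, and the charges approach the boundary of the black hole range in both sectors at once. At the same time the cap recedes down the throat. At fixed $r$ the geometry tends to the spectral flow of the massless BTZ geometry times $S^3$.

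The cap is smooth for each $\xi<1$. But on the ring $|w|^2=\xi/(1-\xi)$, so we should not trust supergravity arbitrarily close to $\xi=1$.

\section{Obtaining the decay from the CFT}

We use the orbifold CFT with target space $(T^4)^N/S_N$. The JMaRT state has $N$ singly wound component strings. On each of them two species of left moving fermions fill the levels up to $n_L/R$, and two species of right moving fermions fill the levels up to $n_R/R$. This is the spectral flow of the NS vacuum by $2n_L+1$ and $2n_R+1$ units \cite{jmart,cm}.

The field (\ref{inner}) couples to an operator with weights $(\frac l2,\frac l2)$. The component that emits our quanta is the anti-chiral primary
\be
\cO=\mathcal N^{-1/2}\sum_gO_g,\qquad \mathcal N=\frac{N!}{l\,(N-l)!},\qquad j=\bar j=-\frac l2 ,
\label{op}
\ee
where $g$ runs over the cycles of length $l$ (over the $N$ copies if $l=1$) \cite{kst,gmr}. The operator $O_g$ has unit norm. It is the lowest anti-chiral twist operator for $g$, dressed with one left and one right fermion. We choose the two fermions to have the same flavor index, so that $O_g$ carries one unit of the $U(1)$ charge.

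\subsection{A simple example}

For $l=1$ there is no twist, and $\cO$ is a sum of fermion bilinears. It removes one left mover and one right mover from a single component string. If these lie $\delta_L$ and $\delta_R$ levels below the Fermi surfaces, the energies released are $\nu_L=n_L-\delta_L$ and $\nu_R=n_R-\delta_R$. This is the spectrum (\ref{spec}).

We can also see why this process is fast. The vertex for a minimal scalar contains two bosons $\partial X\bar\partial X$ in addition to the fermions. Its dimension is higher by two, and this costs a factor $\epsilon^4$ in the rate.

\subsection{Fixing the vertex from absorption}

As in \cite{cm,acm}, the neck gives a local linear coupling between $\cO$ and the fields in flat space. At leading order this coupling is the same for all states of the CFT. By the golden rule, a transition between two CFT states has the rate
\be
\Gamma_{i\to f}=2\pi R\,\gamma(\kappa)\,|\langle f|\cO(0)|i\rangle|^2 ,
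\label{golden}
\ee
where $\gamma$ contains the coupling and the density of outgoing modes.

The same $\gamma$ governs absorption. One incident quantum per mode is a flux of $d\omega/2\pi$ quanta per unit time. Summing the rates over final states, the absorption probability of a long extremal string is
\be
P_{\rm abs}=\gamma\int dt\,dy\,\frac{e^{i\omega t-ipy}}{[\,y^2-(t-i0)^2\,]^{l}}=\gamma\,\frac{2\pi^2}{[(l-1)!]^2}\Big(\frac\kappa2\Big)^{2l-2}.
\ee
Here we passed to the variables $t\pm y$ and used $\int du\,e^{iku}(iu+0)^{-l}=2\pi k^{l-1}/(l-1)!$ for $k>0$.

In gravity, eq.~(\ref{wave}) shows that $P_{\rm abs}$ is the absorption probability of a minimal scalar with $\ell=l-1$. This is known \cite{absorb}:
\be
P_{\rm abs}=\frac{4\pi^2(Q_1Q_5)^l}{[\,l!\,(l-1)!\,]^2}\Big(\frac\kappa2\Big)^{4l}.
\ee
Therefore
\be
\gamma(\kappa)=\frac{2\,(Q_1Q_5)^l}{(l!)^2}\Big(\frac\kappa2\Big)^{2l+2}.
\label{gamma}
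\ee
By detailed balance, this is also the vertex for Hawking emission in this channel. No property of the JMaRT geometry was used in finding it.

\subsection{The first quantum}

Spectral flow multiplies $\cO$ by a phase, so we can compute matrix elements in the NS sector, as in \cite{acm,bikt}. There the initial state is the vacuum. The final states are the descendants $L_{-1}^{\delta_L}\bar L_{-1}^{\delta_R}|\cO\rangle$. After flowing back, the change in the left energy is
\be
\Big(\frac l2+\delta_L\Big)-(2n_L+1)\frac l2=-(ln_L-\delta_L),
\ee
and similarly on the right. This reproduces (\ref{spec}).

The squared matrix elements are the Fourier coefficients of the two-point function on the cylinder. Up to a phase, this function is
\be
R^{-2l}\big(1-e^{-i(\tau-\sigma)}\big)^{-l}\big(1-e^{-i(\tau+\sigma)}\big)^{-l}.
\ee
The binomial expansion gives $|\langle f|\cO(0)|i\rangle|^2=R^{-2l}\,\cC$, with $\cC$ as in (\ref{charge}). Then (\ref{golden}) and (\ref{gamma}) give
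\be
\Gamma=\frac{4\pi}{R\,(l!)^2}\,\epsilon^{4l}(\nu_L\nu_R)^{l+1}\,\cC .
\ee
Comparing with (\ref{rate}), we have $\Gamma=2\omega_I$ for all $l,\delta_L,\delta_R$.

\subsection{The later quanta}

Now set $\delta_L=\delta_R=0$, and undo the flow by $2n_L$ and $2n_R$ units, as we did in (\ref{hat}). The initial state becomes a Ramond ground state, with $N$ singly wound strings of spin $(\frac12,\frac12)$. An emission turns $l$ of these into one ground state string with winding $l$ and spin $(0,0)$. Let $|k\rangle$ be the normalized state with $k$ such de-excited strings. After the flow its charges are (\ref{charges}), with
\be
\xi=\frac{lk}N .
\ee

In appendix \ref{appcft} we show that $|k+1\rangle$ is the only ground state that $\cO$ can produce from $|k\rangle$, and that
\be
|\langle k+1|\cO(0)|k\rangle|^2=R^{-2l}\,(k+1)\binom{N-lk}{l}\bigg/\binom Nl .
\label{me}
\ee
This is a three-point function of chiral primaries. It is therefore unchanged when we move from the orbifold point to the supergravity regime \cite{nonren}.\footnote{The operator dual to the bulk field also contains products of anti-chiral primaries of lower spin \cite{mixing}. Each factor in such a product changes $J_\phi$ by a nonzero amount smaller than $l$, so it has no matrix elements among the states $|k\rangle$. By large $N$ factorization these terms do not affect (\ref{me}) at leading order.} The emission rate after $k$ quanta have left is
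\be
\Gamma^{(k)}=\Gamma_l\,(k+1)\binom{N-lk}{l}\bigg/\binom Nl .
\label{cascade}
\ee

To compare with gravity we take $N\to\infty$ at fixed $\xi$. Then
\be
\Gamma^{(k)}\simeq\frac Nl\,\Gamma_l\,\xi(1-\xi)^l .
\ee
Transitions out of the sequence $|k\rangle$ go to unoccupied modes. They have no Bose enhancement and are smaller by $1/N$. The time needed to go from $\xi_1$ to $\xi_2$ is thus a sum of independent exponential waiting times, with mean
\be
\sum_k\frac1{\Gamma^{(k)}}\ \to\ \frac1{\Gamma_l}\int_{\xi_1}^{\xi_2}\frac{d\xi}{\xi(1-\xi)^l}.
\ee
For $0<\xi_1<\xi_2<1$ the variance $\sum_k(\Gamma^{(k)})^{-2}$ is of order $1/(N\Gamma_l^2)$. So the evolution becomes deterministic, and it is exactly the gravity result (\ref{evol}).

For $l=1$, eq.~(\ref{cascade}) reads $\Gamma^{(k)}=\Gamma_1(k+1)(N-k)/N$. This is Dicke's rate for the collective decay of $N$ two-level atoms, and (\ref{pulse}) is the familiar superradiant pulse \cite{dicke}. Such atoms were used as an analogy in \cite{cm}, with $N-k$ approximated by $N$. For the dipole mode the component strings realize this model directly, and the factor $N-k$ is visible in gravity.

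\section{Discussion}

We have found that the JMaRT geometries decay much faster than the minimal scalar modes suggest. Starting from a given small amplitude, the dipole tensor mode becomes large in a time of order $R^5/Q_1Q_5$. The scalars need a time of order $R^9/(Q_1Q_5)^2$ or longer.

We have also extended the agreement between ergoregion emission and CFT emission to a process in which a finite fraction of the excitation energy is radiated. The two descriptions account for the factor $(1-\xi)^l$ in quite different ways. In the CFT it is the probability that $l$ randomly chosen copies all belong to strings that have not yet radiated. In gravity, smoothness forces the ring to shrink as the field on it grows, and a smaller ring has a smaller multipole moment.

Two problems remain open. The first is the evolution of generic initial data, such as those produced by vacuum fluctuations. The linear rates (\ref{rate}) hold for any polarization, but a generic polarization breaks symmetry (iii) and lets more moduli of the cap take part. The second is the last stage $\xi\to1$, where the cap leaves the supergravity regime and other emission channels may become important. The charges there are those at which black holes first appear, so this stage may show how a smooth microstate turns into a generic one.

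\appendix

\section{Solving the tensor equations in the outer region}\label{appout}

Let $\Pi$ be a one-form and $F$ a two-form on $\mathbb R^4$. On the background (\ref{static})
\be
*(\se\wedge\Pi)=-\cP\,{*_4\Pi},\qquad *(dU\wedge F)=*_2dU\wedge*_4F,\qquad d{*_2dU}=\kappa^2U\se,
\ee
and $**=1$ on three-forms. The background three-forms are
\be
G^a=\se\wedge d(Z^a/\cP)+*_4dZ^a,\qquad \cG=-\cP^{-1}\se\wedge d\sqrt\cP+*_4d\sqrt\cP .
\ee

Define $W$ by $w=U\cP^{-1/2}W$. The form $H_0=U[\se\wedge d(W/\cP)+*_4dW]$ satisfies $H_0+*H_0=2w\cG$. So $H-H_0$ is anti-self-dual, and for $\kappa\ne0$ it can be written as
\be
H-H_0=\kappa^2U\big(\se\wedge\Pi+\cP\,{*_4\Pi}\big)+*_2dU\wedge F-dU\wedge*_4F .
\ee
The terms in $dH=0$ that contain $\se$ give $F=-d\Pi$. For the terms that contain $dU$ we use $d{*_4d\Pi}=*_4\big(d(\partial_i\Pi_i)-\nabla^2\Pi\big)$, and find
\be
d(W-\partial_i\Pi_i)+(\nabla^2+\kappa^2\cP)\Pi=0 .
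\label{A1}
\ee
The remaining component of $dH=0$ is the divergence of this equation,
\be
\nabla^2W+\kappa^2\cP\,\partial_i\Pi_i+\kappa^2\Pi_i\partial_i\cP=0 .
\label{A2}
\ee

Now take the last equation in (\ref{lin}), and divide by $U\se\wedge d^4x$. Since $Z^a$ is harmonic, the two sides are
\be
\begin{aligned}
{\rm LHS}&=\partial_i(\cP^{-1})(Z^a\partial_iW-W\partial_iZ^a)+Z^a\big(\cP^{-1}\nabla^2W+\kappa^2W\big),\\
{\rm RHS}&=\partial_i(\cP^{-1})(Z^a\partial_iW-W\partial_iZ^a)-\kappa^2Z^a\cP^{-1}\Pi_i\partial_i\cP .
\end{aligned}
\ee
Thus $\nabla^2W+\kappa^2\cP W+\kappa^2\Pi_i\partial_i\cP=0$. Subtracting (\ref{A2}) gives $W=\partial_i\Pi_i$, and (\ref{A1}) then becomes (\ref{hertz}). Conversely, these two relations imply all the equations above.

To find the current in flat space, set $\cP=1$ and consider a plane wave. By a boost and a rotation we can take $p=0$ and $\Pi\propto e^{i\kappa x_1}$. For $\Pi$ along $dx_1$, eq.~(\ref{fields}) gives $H=0$ and $|w|=\kappa|\Pi|$. For $\Pi$ along $dx_2$ it gives $w=0$ and
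\be
B=i\kappa\,U\,\Pi_2\,(dy\wedge dx_2+dx_3\wedge dx_4).
\ee
The cases $dx_3,dx_4$ follow by rotation, and different polarizations are orthogonal. Since $H=-*H$ in flat space, the current (\ref{current}) is
\be
\frac{K^\mu}{8\pi G_6}\Big(|w|^2+\tfrac14\bar B_{\rho\sigma}B^{\rho\sigma}\Big)=\frac{\kappa^2|\Pi|^2}{8\pi G_6}\,K^\mu .
\ee

\section{The inner modes and their charge}\label{appin}

Take $AdS_3\times S^3$ with unit radius. Then $v^a$ is constant, $G^a=v^a\cG$, and $\cG=2({\rm vol}_A-{\rm vol}_S)$, with $*{\rm vol}_A=-{\rm vol}_S$. Let $\Box\Phi=\mu\Phi$ and $\Box Y=-\Lambda Y$, where $\Lambda=l(l+2)$. With $w=\Phi Y$ and $B=c\,(Y{*_3d\Phi}-\Phi\,{*_3dY})$ we have
\be
H=c\,w\,(\mu\,{\rm vol}_A+\Lambda\,{\rm vol}_S)+c\,(dY\wedge*_3d\Phi-d\Phi\wedge*_3dY).
\ee
The second bracket is anti-self-dual. The last two equations in (\ref{lin}) become
\be
c\,(\mu-\Lambda)=4,\qquad \mu-\Lambda=2c\,(\mu+\Lambda).
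\ee
One solution is $\mu=l(l-2)$, $c=-1/l$, which is (\ref{inner}). The other is $\mu=(l+2)(l+4)$, with dimension $l+4$.

The part of $8\pi G_6\,\mathcal J$ with three legs on the sphere is
\be
\Big[|Y|^2+\frac{c^2}2\big(\Lambda|Y|^2+|dY|^2\big)\Big]\,{\rm Im}(\bar\Phi\,{*_3d\Phi})\wedge{\rm vol}_S .
\ee
Since $\int|Y|^2=2\pi^2/(l+1)$, the bracket integrates to $(1+\Lambda/l^2)\,2\pi^2/(l+1)=4\pi^2/l$. Restoring the radius multiplies $\mathcal J$ by $Q_1Q_5$. Using (\ref{N}), the charge on a slice of constant $t$ is
\be
q=\frac{2N}l\,\Omega\int_0^\infty\frac{\rho\,d\rho}{1+\rho^2}\,|\Phi|^2 .
\label{B1}
\ee

Let $u=1/(1+\rho^2)$ and $\delta=\min(\delta_L,\delta_R)$, so that $|\Omega|=l+|s|+2\delta$. The regular mode with the falloff (\ref{modes}) is
\be
\Phi=b\,e^{-i\Omega\tau+is\sigma}\,u^{l/2}(1-u)^{|s|/2}\,P_\delta^{(l-1,|s|)}(1-2u)\bigg/\binom{l-1+\delta}{\delta}.
\ee
The Jacobi polynomial has the norm
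\be
\int_0^1du\,u^{l-1}(1-u)^{|s|}\big[P_\delta^{(l-1,|s|)}(1-2u)\big]^2=\frac1{|\Omega|}\,\frac{(\delta+l-1)!\,(\delta+|s|)!}{\delta!\,(\delta+|s|+l-1)!}.
\ee
So the integral in (\ref{B1}) equals $|b|^2/(2|\Omega|\cC)$, and we obtain (\ref{charge}).

\section{The matrix elements of the emission vertex}\label{appcft}

We work with Ramond ground states and set $R=1$. A ground state component string has $j,\bar j\ge-\frac12$, and one with $j=\bar j=-\frac12$ is neutral under the $U(1)$.

We first show that $O_g$ cannot produce a ground state if $g$ touches a de-excited string. Suppose that $g$ shares $M$ copies with $S\ge1$ de-excited strings. It then also acts on $l-M$ strings of spin $(\frac12,\frac12)$, and $D=Sl+l-M$ copies are involved in all. Suppose that these copies end up as $T$ ground state strings. Their total spin is
\be
j=\bar j=\frac{l-M}2-\frac l2=-\frac M2 ,
\ee
so $T\ge M$. On the $D$ copies, the initial permutation has $S+l-M$ cycles, $g$ has $D-l+1$ cycles, and their product has $T$ cycles. The covering surface is connected, so by the Riemann--Hurwitz formula these three numbers add up to at most $D+2$. This gives
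\be
T\le M-S+1 .
\ee
Hence $S=1$ and $T=M$, and every final string has spin $(-\frac12,-\frac12)$. The final strings are then neutral. But the de-excited string and $O_g$ together carry two units of charge, so the amplitude vanishes.

What remains is a counting problem of the kind treated in \cite{gmr}. Let $|k)$ be the sum of $O_{g_1}\cdots O_{g_k}|0\rangle$, projected on ground states, over all unordered sets of $k$ disjoint cycles of length $l$. The terms are orthonormal, and their number is
\be
\mathcal N_k=\frac{N!}{(N-lk)!\;k!\;l^k}.
\ee
Acting with $\sum_gO_g$ on $|k)$ produces each term of $|k+1)$ exactly $k+1$ times. Since $|k\rangle=\mathcal N_k^{-1/2}|k)$,
\be
|\langle k+1|\cO(0)|k\rangle|^2=\frac{(k+1)^2\,\mathcal N_{k+1}}{\mathcal N\,\mathcal N_k}=(k+1)\binom{N-lk}{l}\bigg/\binom Nl .
\ee
This is (\ref{me}).

\begin{thebibliography}{99}
\small

\bibitem{jmart} V.~Jejjala, O.~Madden, S.~F.~Ross and G.~Titchener, ``Non-supersymmetric smooth geometries and D1-D5-P bound states,'' hep-th/0504181.

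\bibitem{cdhm} V.~Cardoso, O.~J.~C.~Dias, J.~L.~Hovdebo and R.~C.~Myers, ``Instability of non-supersymmetric smooth geometries,'' hep-th/0512277.

\bibitem{cm} B.~D.~Chowdhury and S.~D.~Mathur, ``Radiation from the non-extremal fuzzball,'' arXiv:0711.4817.

\bibitem{cm2} B.~D.~Chowdhury and S.~D.~Mathur, ``Non-extremal fuzzballs and ergoregion emission,'' arXiv:0810.2951.

\bibitem{acm} S.~G.~Avery, B.~D.~Chowdhury and S.~D.~Mathur, ``Emission from the D1D5 CFT,'' arXiv:0906.2015; S.~G.~Avery and B.~D.~Chowdhury, ``Emission from the D1D5 CFT: Higher twists,'' arXiv:0907.1663.

\bibitem{ctv} B.~Chakrabarty, D.~Turton and A.~Virmani, ``Holographic description of non-supersymmetric orbifolded D1-D5-P solutions,'' arXiv:1508.01231.

\bibitem{cgv} B.~Chakrabarty, D.~Ghosh and A.~Virmani, ``Quasinormal modes of supersymmetric microstate geometries from the D1-D5 CFT,'' arXiv:1908.01461.

\bibitem{bikt} D.~Bufalini, S.~Iguri, N.~Kovensky and D.~Turton, ``Worldsheet computation of heavy-light correlators,'' arXiv:2210.15313.

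\bibitem{spectrum} S.~Deger, A.~Kaya, E.~Sezgin and P.~Sundell, ``Spectrum of $D=6$, $N=4b$ supergravity on $AdS_3\times S^3$,'' hep-th/9804166; J.~de Boer, ``Six-dimensional supergravity on $S^3\times AdS_3$ and 2d conformal field theory,'' hep-th/9806104.

\bibitem{mss} S.~D.~Mathur, A.~Saxena and Y.~K.~Srivastava, ``Constructing `hair' for the three charge hole,'' hep-th/0311092.

\bibitem{bg} A.~Bombini and S.~Giusto, ``Non-extremal superdescendants of the D1D5 CFT,'' arXiv:1706.09761.

\bibitem{mmp} D.~Marolf, B.~Michel and A.~Puhm, ``A rough end for smooth microstate geometries,'' arXiv:1612.05235.

\bibitem{ep} W.~E.~East and F.~Pretorius, ``Superradiant instability and backreaction of massive vector fields around Kerr black holes,'' arXiv:1704.04791.

\bibitem{romans} L.~J.~Romans, ``Self-duality for interacting fields: covariant field equations for six-dimensional chiral supergravities,'' Nucl.\ Phys.\ B {\bf 276} (1986) 71.

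\bibitem{lm} O.~Lunin and S.~D.~Mathur, ``AdS/CFT duality and the black hole information paradox,'' hep-th/0109154; O.~Lunin, J.~Maldacena and L.~Maoz, ``Gravity solutions for the D1-D5 system with angular momentum,'' hep-th/0212210.

\bibitem{kst} I.~Kanitscheider, K.~Skenderis and M.~Taylor, ``Fuzzballs with internal excitations,'' arXiv:0704.0690.

\bibitem{bianchi} M.~Bianchi, C.~Di Benedetto, G.~Di Russo and G.~Sudano, ``Charge instability of JMaRT geometries,'' arXiv:2305.00865.

\bibitem{pair} B.~D.~Chowdhury and S.~D.~Mathur, ``Pair creation in non-extremal fuzzball geometries,'' arXiv:0806.2309.

\bibitem{gmr} S.~Giusto, E.~Moscato and R.~Russo, ``AdS$_3$ holography for 1/4 and 1/8 BPS geometries,'' arXiv:1507.00945.

\bibitem{absorb} S.~D.~Mathur, ``Absorption of angular momentum by black holes and D-branes,'' hep-th/9704156; S.~S.~Gubser, ``Can the effective string see higher partial waves?,'' hep-th/9704195.

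\bibitem{nonren} M.~Baggio, J.~de Boer and K.~Papadodimas, ``A non-renormalization theorem for chiral primary 3-point functions,'' arXiv:1203.1036.

\bibitem{mixing} M.~Taylor, ``Matching of correlators in $AdS_3/CFT_2$,'' arXiv:0709.1838; S.~Rawash and D.~Turton, ``Supercharged AdS$_3$ holography,'' arXiv:2105.13046.

\bibitem{dicke} R.~H.~Dicke, ``Coherence in spontaneous radiation processes,'' Phys.\ Rev.\ {\bf 93} (1954) 99; M.~Gross and S.~Haroche, ``Superradiance: an essay on the theory of collective spontaneous emission,'' Phys.\ Rept.\ {\bf 93} (1982) 301.

\end{thebibliography}

\end{document}
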